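\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathscr E}
\newcommand{\W}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jw}{\langle w\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Uniform stability for monotone plasmas with Coulomb collisions}
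\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Newcomb--Gardner stability theorem to plasmas with Coulomb collisions. Let $g$ solve the homogeneous Landau equation with a smooth, radially decreasing initial datum with Gaussian-type tails, which need not be close to a Maxwellian. Let $f$ solve the Vlasov--Poisson--Landau or the Vlasov--Maxwell--Landau system on a torus, with collision frequency $\nu$, and let $\E(t)$ be the sum of the field energy and of the entropy of $f(t)$ relative to $g(\nu t)$. For any $\tau_0>0$ we obtain $\E(t)\leq K\E(0)$ for $t\leq \tau_0/\nu$, where $K$ depends only on $g(0)$ and $\tau_0$. We deduce that $g(\nu t)$ is Lyapunov stable for all times, with a threshold independent of $\nu$, of the Debye length and of the torus. The solution $f$ is only required to conserve mass and to satisfy the energy, entropy and Casimir inequalities. The earlier estimates that are uniform in $\nu$ \cite{CLN,BZZ} concern smooth perturbations of Maxwellians. Our proof uses no phase mixing and is based on a time-dependent energy--Casimir functional.
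\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Scope of the paper and state of the art}
This article is concerned with the stability of homogeneous plasmas that are far from thermal equilibrium. Let $\T$ be a flat three-dimensional torus, whose Lebesgue measure $dx$ is normalised to have mass one. The distribution $f(t,x,v)\geq 0$ of charged particles in a neutralising background obeys
\begin{equation}\label{Eq:VL}
\partial_t f+v\cdot\n_x f+(E+v\times B)\cdot \n_v f=\nu Q(f),\qquad (x,v)\in \T\times\R^3,
\end{equation}
where $\nu>0$ is the collision frequency and $Q$ is the Landau--Coulomb operator
\[
Q(f)=\dv_v\int_{\R^3}a(v-w)\big(f(w)\n f(v)-f(v)\n f(w)\big)dw,\qquad a(z)=\frac1{8\pi|z|}\left(\mathrm{Id}-\frac{z\otimes z}{|z|^2}\right).
\]
Let $\rho=\int f\,dv$ and $j=\int vf\,dv$, and let $\lambda,c>0$ stand for the Debye length and the speed of light. We consider three couplings, each with its field energy $\W(t)\geq0$.
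\begin{enumerate}
\item \underline{Landau:} $E=B=0$ and $\W=0$.
\item \underline{Vlasov--Poisson--Landau:} $E$ is the periodic gradient field with $\lambda^2\dv E=\rho-\int_\T\rho$, the field $B$ is smooth and prescribed, and $\W=\frac{\lambda^2}2\int_\T|E|^2$.
\item \underline{Vlasov--Maxwell--Landau:} the fields solve
\[\lambda^2(\partial_tE-c^2\curl B)=-j,\quad \partial_tB+\curl E=0,\quad \lambda^2\dv E=\rho-\int_\T\rho,\quad \dv B=0,\]
and $\W=\frac{\lambda^2}2\int_\T\left(|E|^2+c^2|B-B_0|^2\right)$, where the constant $B_0$ is the mean of $B$.
\end{enumerate}
In each case $\iint \frac{|v|^2}2f+\W$ is formally conserved.

When $\nu=0$, every function $g_0(v)$ is a steady state. A classical argument of Newcomb (see \cite{Bernstein}) and Gardner \cite{Gardner} shows that $g_0$ is nonlinearly stable if it is radially decreasing. Indeed, the flow only rearranges $f$, and $g_0$ has the least kinetic energy among its rearrangements, so that it has no energy to give to the field.

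When $\nu>0$, the state $g_0$ is no longer steady. It becomes $g(\nu t,v)$, where
\begin{equation}\label{Eq:Hom}
\partial_\tau g=Q(g),\qquad g(0)=g_0,
\end{equation}
and it changes by an amount of order one in a time of order $1/\nu$. In most plasmas $\nu$ is very small, so \eqref{Eq:Hom} is a meaningful model only if inhomogeneities remain small during this very long time. To our knowledge, it was not known whether the Newcomb--Gardner criterion guarantees this. The two obvious approaches fail. The collisionless Lyapunov functional picks up an error of order $\nu t$, and gives no information once $t\sim1/\nu$. The derivative of the entropy of $f$ relative to $g$ contains the term $-\iint (f-g)E\cdot\n_v\log g$. This term carries no factor $\nu$, and the field energy compensates for it only when $g$ is a Maxwellian. Estimating it directly costs at best a factor $e^{K/\nu}$.

We show that the criterion does remain valid, for all times and uniformly in $\nu$, for smooth profiles with Gaussian-type tails. We let the Casimir functional evolve so that $g(\nu t)$ always minimises the energy--Casimir functional. The main point is that the collisional production of the resulting deficit is bounded by the deficit itself, without any smallness, boundedness or density assumption on $f$.

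\subsection{Main results}
We write $\jv=(1+|v|^2)^{1/2}$, $\Vert h\Vert_{L^1_2}=\int_{\R^3}\jv^2|h|$, and $|p|_A^2=Ap\cdot p$ for a non-negative symmetric matrix $A$. Let
\[\mathcal X:=\left\{h:\R^3\to[0;+\infty),\ \int_{\R^3}h\left(\jv^2+|\log h|\right)<+\infty\right\}.\]
For $h\in\mathcal X$ we set $A_h:=a*h$. The relative entropy and the entropy dissipation are
\[
H(h|g):=\int_{\R^3}\eta(h|g)\,dv,\quad \eta(h|g):=h\log\frac hg-h+g,\qquad
D(h):=2\iint_{\R^6}\left|\tn\sqrt{h(v)h(w)}\right|^2_{a(v-w)}dv\,dw,
\]
where $\tn=\n_v-\n_w$. This is the form of the dissipation used in \cite{Villani98}. We set $D(h)=+\infty$ if $\sqrt h\notin H^1_{\rm loc}(\R^3)$, which is consistent with the estimate of \cite{Desvillettes}.

\begin{definition}\label{De:Profile}
A \emph{monotone profile} is a function $g_0(v)=e^{-\psi_0(|v|^2/2)}$, where $\psi_0\in\mathscr C^\infty([0;+\infty))$ satisfies
\[\inf\psi_0'>0\qquad\text{and}\qquad \sup|\psi_0^{(k)}|<+\infty\ \text{ for every }k\geq1.\]
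\end{definition}
Finite sums of centred Maxwellians with arbitrary temperatures are monotone profiles, and so are Fermi--Dirac distributions. If $G\geq0$ is smooth, non-increasing and compactly supported, then $G(|v|^2/2)+\e e^{-|v|^2/2}$ is one as well. Monotone profiles are therefore dense in $L^1_2$ among non-negative, radially non-increasing functions.

We use two known facts about \eqref{Eq:Hom} when $g_0$ is a monotone profile.
\begin{enumerate}
\item[(H1)] There is a unique global classical solution $g$. It is positive, and it is a smooth function of $\tau\in[0;+\infty)$ with values in the Schwartz class. This is due to Guillen \& Silvestre \cite[Theorem 1.2 and Section 2]{GS}, the regularity up to $\tau=0$ coming from the local theory \cite{HST}. By uniqueness, $g(\tau)$ is radial.
\item[(H2)] If $M$ is the centred Maxwellian with the same mass and energy as $g_0$, then $H(g(\tau)|M)\to0$ as $\tau\to+\infty$. This is due to Carrapatoso, Desvillettes \& He \cite[Theorem 2]{CDH}.
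\end{enumerate}

We next specify the solutions of \eqref{Eq:VL} that we consider. Double integrals of functions of $f$ are taken over $\T\times\R^3$.
\begin{definition}\label{De:Solution}
Let $0<t_*\leq+\infty$. A solution $f\geq 0$ of \eqref{Eq:VL} on $[0;t_*)$, with $f(0)=f_0$ and $\W(0)<+\infty$, is \emph{admissible} if $\iint f(\jv^2+|\log f|)$ is locally bounded on $[0;t_*)$ and the following properties hold.
\begin{enumerate}
\item\underline{Mass and energy:} for a.e. $t$,
\begin{equation}\label{Eq:Energy}
\iint f(t)=\iint f_0,\qquad \iint\frac{|v|^2}2f(t)+\W(t)\leq\iint\frac{|v|^2}2f_0+\W(0).
\end{equation}
\item\underline{Entropy:} for a.e. $t$,
\begin{equation}\label{Eq:Entropy}
\iint f(t)\log f(t)+\nu\int_0^t\int_\T D(f)\leq\iint f_0\log f_0.
\end{equation}
\item\underline{Casimirs:} let $\Phi\in\mathscr C^2([0;+\infty))$ be convex, with $\Phi(0)=0$ and $\Phi'$ compactly supported, and let $P(s)=s\Phi'(s)-\Phi(s)$. For every non-negative $\zeta\in\mathscr C^1_c([0;t_*))$,
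\begin{equation}\label{Eq:Casimir}
-\int_0^{t_*}\zeta'\iint\Phi(f)-\zeta(0)\iint\Phi(f_0)\leq\nu\int_0^{t_*}\zeta\iint\left(fP(f)-\Phi''(f)|\n_vf|^2_{A_f}\right).
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}\label{Re:Solution}
Smooth, rapidly decaying solutions are admissible, with equalities. Indeed, the transport field in \eqref{Eq:VL} is divergence-free in $(x,v)$. Moreover, $b(z):=\dv a(z)=-z/(4\pi|z|^3)$ satisfies $\dv b=-\delta_0$, so that
\begin{equation}\label{Eq:Q}
Q(h)=\dv\big(A_h\n h-h\,(b*h)\big)=A_h:\n^2h+h^2,\qquad \int Q(h)\Phi'(h)=\int\left(hP(h)-\Phi''(h)|\n h|^2_{A_h}\right).
\end{equation}
Inequality \eqref{Eq:Casimir} is also the integrated form of the inequality that defines renormalised solutions with a defect measure \cite{Lions,Villani96,AV}, the renormalisation being $-\Phi$. We do not address the existence of solutions, and our estimates hold on any interval on which an admissible solution exists. The proofs use \eqref{Eq:VL} only through \eqref{Eq:Energy}--\eqref{Eq:Casimir}.
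\end{remark}

We measure the distance between $f$ and the homogeneous solution by
\[\E(t):=\int_\T H\big(f(t,x,\cdot)\,\big|\,g(\nu t)\big)dx+\W(t).\]
Our main theorem controls it on the collisional time scale.
\begin{theorem}\label{Th:Main}
Let $g_0$ be a monotone profile and let $\tau_0>0$. There is a constant $K$, depending only on $g_0$ and $\tau_0$, such that for every $\nu>0$ every admissible solution satisfies
\begin{equation}\label{Eq:Main}
\E(t)\leq K\,\E(0)\qquad\text{for a.e. }t<\min\left(t_*,\frac{\tau_0}\nu\right).
\end{equation}
\end{theorem}
\begin{remark}[Regarding the constant and the assumptions]
The constant $K$ is independent of $\nu$, $\lambda$, $c$, the torus and the applied magnetic field, and $\E(0)$ need not be small. In particular, \eqref{Eq:Main} is uniform in the weakly collisional limit $\nu\to0$ and in the quasi-neutral limit $\lambda\to0$. Some assumption on the shape of $g_0$ is needed already when $\nu=0$, since double-humped profiles can be nonlinearly unstable \cite{GuoStrauss}.
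\end{remark}

Theorem \ref{Th:Main} implies an estimate in norm and a weak--strong uniqueness statement.
\begin{corollary}\label{Co:L1}
In the setting of Theorem \ref{Th:Main}, with a constant $K$ depending only on $g_0$ and $\tau_0$,
\begin{equation}\label{Eq:L1}
\iint\jv^2|f(t)-g(\nu t)|\leq K\left(\sqrt{\E(0)}+\E(0)\right)\qquad\text{for a.e. }t<\min\left(t_*,\frac{\tau_0}\nu\right).
\end{equation}
If $f_0=g_0$ and $\W(0)=0$, then $f(t)=g(\nu t)$ and $\W(t)=0$ for a.e. $t<t_*$.
\end{corollary}

Finally, we remove the restriction on time.
\begin{theorem}\label{Th:Global}
Let $g_0$ be a monotone profile and let $\e>0$. There is $\e_0>0$, depending only on $g_0$ and $\e$, such that for every $\nu>0$ every admissible solution with $\E(0)\leq\e_0$ satisfies
\[\iint\jv^2|f(t)-g(\nu t)|+\W(t)\leq\e\qquad\text{for a.e. }t\in[0;t_*).\]
\end{theorem}
\begin{remark}
We do not know whether \eqref{Eq:L1} holds with a constant independent of $\tau_0$. Profiles with compact support or with power-law tails are not covered by Definition \ref{De:Profile}.
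\end{remark}

\subsection{Bibliography and comparison with our results}\label{Se:Bib}
The collisionless theory is well established. The argument of Newcomb and Gardner was developed into the energy--Casimir method \cite{HMRW}, and rigorous stability theorems for decreasing equilibria were given by Marchioro \& Pulvirenti \cite{MP}, Rein \cite{Rein} and C\'aceres, Carrillo \& Dolbeault \cite{CCD}, among others. With collisions, the closest results we are aware of are the following.
\begin{enumerate}
\item If $g_0$ is a Maxwellian, \eqref{Eq:Main} follows at once from \eqref{Eq:Energy}--\eqref{Eq:Entropy}. For fixed $\nu$, the asymptotic stability of Maxwellians was proved by Guo \cite{Guo} for the Poisson coupling, and by Duan \cite{Duan} for the Maxwell coupling in the whole space.
\item For the Poisson coupling and $\nu\ll1$, Chaturvedi, Luk \& Nguyen \cite{CLN} treat Sobolev perturbations of a Maxwellian of size $\e\nu^{1/3}$; see \cite{ZZ} for the sharp Sobolev threshold. Bedrossian, Zhao \& Zi \cite{BZZ} treat small Gevrey perturbations of a Maxwellian whose size is independent of $\nu$. The works \cite{CLN,BZZ} give global regularity, Landau damping and enhanced dissipation, none of which is claimed here. On the other hand, our background is far from equilibrium, our perturbations are small only in entropy and field energy, and we allow electromagnetic fields.
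\item Perturbations of large homogeneous solutions of the Boltzmann equation were studied by Arkeryd, Esposito \& Pulvirenti \cite{AEP}. There is no mean field in that setting, hence no collective instability to rule out.
\item For the homogeneous Landau equation, stability in relative entropy was obtained by Tabary \cite{Tabary} and Ilin \cite{Ilin} under regularity assumptions on the solutions. Estimates on logarithmic derivatives in the Coulomb case, related to Lemma \ref{Le:Hom} below, appear in \cite{FW}. For the inhomogeneous equation without field, Wang \cite{Wang} proves uniqueness among uniformly continuous solutions with sufficient decay. Corollary \ref{Co:L1} concerns special data, but requires neither continuity nor boundedness of the competing solution.
\end{enumerate}

Three ideas in the proof have precedents. Gallay \& \v Sver\'ak \cite{GallaySverak} showed that an energy--Casimir functional can remain useful in the presence of weak dissipation, in the case of the Oseen vortex. In Lemma \ref{Le:Square} we expand a square that vanishes on the radial reference state and is weighted by a function of the unknown, so that the cross term can be integrated by parts. Acampora, Lamboley \& Mazari-Fouquer \cite{ALM} use this device for the torsion function, building on an identity of Feldman \cite{Feldman}. Lastly, \eqref{Eq:CKP} is a weighted Csisz\'ar--Kullback--Pinsker inequality of the kind proved by Bolley \& Villani \cite{BV}.

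\section{Proof of Theorem \ref{Th:Main}}\label{Se:Main}
We first estimate $g$, then construct the energy--Casimir functional and reduce the theorem to an inequality for functions of $v$ alone. The last two subsections prove that inequality. Throughout, $g_0$ and $\tau_0$ are fixed, $\tau$ ranges over $\mathcal I:=[0;\tau_0+1]$, and $K$ denotes a positive constant that depends only on $g_0$ and $\tau_0$ and may vary between occurrences. For a function of $\tau$ and of one other scalar variable, a prime is a derivative in the second variable.

\subsection{Estimates on the homogeneous solution}
\begin{lemma}\label{Le:Hom}
We have $g(\tau,v)=e^{-\psi(\tau,|v|^2/2)}$, where $\psi$ is smooth on $\mathcal I\times[0;+\infty)$ and
\begin{equation}\label{Eq:psi}
K^{-1}\leq\psi'\leq K,\qquad|\psi''|+|\psi'''|+|\partial_\tau\psi|+|\partial_\tau\psi'|\leq K.
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Hom}]
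Let $\xi=|v|^2/2$, and let $\mathcal B$ be the algebra of smooth functions of $(\tau,\xi)\in\mathcal I\times[0;+\infty)$ that are bounded together with each of their $\xi$-derivatives. A smooth radial function of $(\tau,v)$ that is bounded together with each of its $v$-derivatives belongs to $\mathcal B$. Indeed, $\partial_\xi=r^{-1}\partial_r$, and if $u(r)$ is smooth and even with bounded derivatives, then so is $r^{-1}u'(r)=\int_0^1u''(\sigma r)d\sigma$.

Write $g=G(\tau,\xi)$. Since $a(v-w)v=a(v-w)w$, we have
\[\alpha:=|v|^2_{A_g}=\sum_{i,j}a_{ij}*(v_iv_jg),\qquad U:=\tr A_g=(\tr a)*g.\]
As $a\in L^1+L^\infty$, (H1) shows that $G,\alpha,U\in\mathcal B$. Moreover $\alpha,U\geq0$ and $\alpha(\tau,0)=0$, hence $\alpha'(\tau,0)\geq0$. By \eqref{Eq:Q},
\begin{equation}\label{Eq:G}
\partial_\tau G=\alpha G''+UG'+G^2.
\end{equation}

We need a maximum principle. Let $\mathcal Ly=\partial_\tau y-\alpha y''-\beta y'-\gamma y$, with $\beta,\gamma$ bounded and $\beta(\tau,0)\geq0$, and let $y$ be smooth with $|y|\leq Ne^{N\xi}$ for some $N$. We claim that $\mathcal Ly\geq0$ and $y(0,\cdot)\geq0$ imply $y\geq0$. For $\Lambda$ large and any $\e>0$, the function $z=y+\e e^{(N+1)\xi+\Lambda\tau}$ satisfies $\mathcal Lz>0$, and it is positive for $\tau=0$ and for large $\xi$. If it vanishes, consider a zero with $\tau$ minimal. There $\partial_\tau z\leq0$ and $\alpha z''+\beta z'\geq0$. The latter also holds if $\xi=0$, where $\alpha=0$, $\beta\geq0$ and $z'\geq0$. This contradicts $\mathcal Lz>0$, and the claim follows as $\e\to0$. Comparing with multiples of $e^{\pm\Lambda\tau}$, we obtain two consequences:
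\begin{enumerate}
\item[(a)] if $\mathcal Ly$ and $y(0,\cdot)$ are bounded, then $y$ is bounded;
\item[(b)] if $\mathcal Ly=0$ and $\inf y(0,\cdot)>0$, then $\inf y>0$.
\end{enumerate}

Differentiating \eqref{Eq:G} $k\geq0$ times gives
\[\partial_\tau G^{(k)}=\alpha G^{(k+2)}+(U+k\alpha')G^{(k+1)}+\sum_{i\leq k}c_{ki}G^{(i)},\qquad c_{ki}\in\mathcal B,\]
where we may take $c_{00}=G$, $c_{11}=U'+2G$ and $c_{10}=0$. Thus $y_k:=e^{\psi_0}G^{(k)}$ solves
\[\partial_\tau y_k-\alpha y_k''-(U+k\alpha'-2\alpha\psi_0')y_k'-\gamma_ky_k=\sum_{i<k}c_{ki}y_i,\]
with $\gamma_k$ bounded. The coefficient of $-y_k'$ is bounded, and it is non-negative at $\xi=0$. By Definition \ref{De:Profile}, $y_k$ grows at most exponentially and $y_k(0,\cdot)$ is bounded. By (a) and induction, every $y_k$ is bounded. Since $y_0(0,\cdot)=1$ and $-y_1(0,\cdot)=\psi_0'$, (b) gives $y_0\geq K^{-1}$ and $-y_1\geq K^{-1}$.

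Let $\psi=-\log G$. Then $\psi'=-y_1/y_0\in[K^{-1};K]$. The quotients $q_k=G^{(k)}/G=y_k/y_0$ are bounded and satisfy $q_k'=q_{k+1}-q_kq_1$, so they belong to $\mathcal B$. Hence $\psi'=-q_1$ and $\partial_\tau\psi=-(\alpha q_2+Uq_1+G)$ belong to $\mathcal B$, which proves \eqref{Eq:psi}.
\end{proof}
In particular, for some $\mu>0$ depending only on $g_0$ and $\tau_0$,
\begin{equation}\label{Eq:gBounds}
g\leq Ke^{-2\mu|v|^2},\qquad|\log g|+|\n\log g|^2+|\n^2\log g|\leq K\jv^2.
\end{equation}

\subsection{Reduction to an inequality in the velocity variable}
We extend $\psi$ continuously to $\xi<0$ by requiring $\log\psi'(\tau,\cdot)$ to be its second-order Taylor polynomial at $\xi=0$, multiplied by a fixed smooth, compactly supported function equal to $1$ near $0$. The extension is $\mathscr C^3$ and satisfies \eqref{Eq:psi} on $\mathcal I\times\R$. For $s>0$, define the energy $\Xi(\tau,s)$ and the temperature $\Theta(\tau,s)$ of the level $s$ by
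\[\psi(\tau,\Xi)=-\log s,\qquad\Theta:=\frac1{\psi'(\tau,\Xi)}=-s\,\Xi'.\]
Since $\partial_\tau\Xi=-(\partial_\tau\psi/\psi')(\tau,\Xi)$, estimate \eqref{Eq:psi} yields
\begin{equation}\label{Eq:Theta}
K^{-1}\leq\Theta\leq K,\qquad s|\Theta'|+s^2|\Theta''|+|\partial_\tau\Xi|+s|\partial_\tau\Xi'|\leq K.
\end{equation}
We often omit the variable $\tau$. The first identity below holds by definition, and the other two follow by differentiating it in $v$ and in $\tau$:
\begin{equation}\label{Eq:Identities}
\Xi(g)=\frac{|v|^2}2,\qquad\n g+\frac{g}{\Theta(g)}v=0,\qquad(\partial_\tau\Xi)(g)+\Xi'(g)Q(g)=0.
\end{equation}

Set
\[\theta:=\frac12\inf_{\tau,s}\Theta,\qquad L:=2\sup_{\tau,v}g,\qquad\hat s:=\min(s,L),\qquad\kappa(\tau):=\Xi(\tau,L)+\theta\log L.\]
The Casimir function $\Phi(\tau,s)$ is defined by
\begin{equation}\label{Eq:Phi}
\Phi(\tau,0)=0,\qquad\Phi'(\tau,s)=\kappa(\tau)-\Xi(\tau,\hat s)-\theta\log\hat s.
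\end{equation}
It is constant for $s\geq L$, it satisfies $|\Phi|\leq Ks(1+|\log s|)$, and it is convex, with $\Phi''=(\Theta-\theta)/s$ on $(0;L)$. We shall also use
\[
P(\tau,s):=s\Phi'-\Phi=\int_0^{\hat s}(\Theta(\tau,\sigma)-\theta)d\sigma,\qquad
Z(\tau,s):=\partial_\tau\Phi-\frac{d\kappa}{d\tau}s=-\int_0^s\partial_\tau\Xi(\tau,\hat\sigma)d\sigma.
\]
Note that $0\leq P\leq K$ and $|Z|\leq Ks$. For $h\in\mathcal X$, the energy--Casimir functional and its deficit are
\[
\mathcal F_\tau(h):=\int_{\R^3}\left(\Phi(\tau,h)+\theta(h\log h-h)+\Big(\frac{|v|^2}2-\kappa(\tau)\Big)h\right)dv,\qquad\mathcal G_\tau(h):=\mathcal F_\tau(h)-\mathcal F_\tau(g(\tau)).
\]
\begin{lemma}\label{Le:Deficit}
For $\tau\in\mathcal I$ and $h\in\mathcal X$,
\[\theta H(h|g(\tau))\leq\mathcal G_\tau(h)\leq KH(h|g(\tau)),\qquad\frac d{d\tau}\mathcal F_\tau(g(\tau))=\int_{\R^3}Z(\tau,g(\tau)).\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Deficit}]
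Fix $v$ and view the integrand of $\mathcal F_\tau$ as a function of $s=h(v)$. By \eqref{Eq:Identities} and \eqref{Eq:Phi}, its derivative vanishes at $s=g(\tau,v)$. Its second derivative lies between $\theta/s$ and $K/s$, while that of $\eta(s|g)$ is $1/s$. Integrating twice gives the first assertion. The vanishing of the first derivative also shows that the total $\tau$-derivative of the integrand of $\mathcal F_\tau(g(\tau))$ is $Z(\tau,g)$. This is bounded by $Ke^{-2\mu|v|^2}$, so we may differentiate under the integral.
\end{proof}

For $h\in\mathcal X$ with $D(h)<+\infty$, we define the dissipation of the Casimir and the production of the deficit by
\[
I_\tau(h):=\int_{\{0<h<L\}}\frac{\Theta(h)-\theta}h|\n h|^2_{A_h},\qquad
\Pi_\tau(h):=\int hP(h)-I_\tau(h)-\theta D(h)+\int\big(Z(h)-Z(g)\big).
\]
The value $\Pi_\tau(h)=-\infty$ is allowed. The theorem rests on the following inequality.
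\begin{proposition}\label{Pr:Production}
For every $\tau\in\mathcal I$ and every $h\in\mathcal X$ with $D(h)<+\infty$,
\[\Pi_\tau(h)\leq KH(h|g(\tau)).\]
\end{proposition}
We postpone its proof and first derive the theorem.

\begin{proof}[Proof of Theorem \ref{Th:Main}]
By \eqref{Eq:Entropy}, $D(f(t,x,\cdot))<+\infty$ for a.e. $(t,x)$. Set
\[u(\tau,t):=\iint\Phi(\tau,f(t)),\qquad p(\tau,t):=\iint f(t)P(\tau,f(t))-\int_\T I_\tau(f(t))dx.\]
We first fix $\tau$. Take continuous functions $\omega_n$, compactly supported in $(0;L)$, with $0\leq\omega_n\uparrow1$ on $(0;L)$. Apply \eqref{Eq:Casimir} to the function $\Phi_n$ such that $\Phi_n''=\omega_n\Phi''(\tau,\cdot)$ and $\Phi_n(0)=\Phi_n'(L)=0$. Then $\Phi_n\downarrow\Phi$, and the associated functions $P_n$ increase to $P$. By monotone convergence, for every non-negative $\zeta\in\mathscr C_c^1([0;t_*))$,
\begin{equation}\label{Eq:Frozen}
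-\int\zeta'(t)u(\tau,t)dt-\zeta(0)u(\tau,0)\leq\nu\int\zeta(t)p(\tau,t)dt.
\end{equation}

We now pass to $\tau=\nu t$. Let $t_1=\min(t_*,\tau_0/\nu)$, let $\zeta$ be supported in $[0;t_1)$, and let $\varrho_\e\geq0$ be a mollifier supported in $(0;\e)$, with $\e<1$. We use \eqref{Eq:Frozen} with the test function $\zeta(t)\varrho_\e(\tau-\nu t)$, integrate in $\tau$, and integrate by parts the term containing $\varrho_\e'$. This gives
\[
-\iint\zeta'(t)\varrho_\e(\tau-\nu t)u\,d\tau\,dt-\zeta(0)\int\varrho_\e(\tau)u(\tau,0)d\tau\leq\nu\iint\zeta(t)\varrho_\e(\tau-\nu t)(p+\partial_\tau u)\,d\tau\,dt.
\]
On the support of $\zeta$, the functions $u$ and $\partial_\tau u$ are bounded and continuous in $\tau$. The function $p$ is bounded from above, and it is upper semicontinuous in $\tau$ by the Fatou lemma. We may thus let $\e\to0$, and then let $\zeta$ tend to $\mathbf 1_{[0;t]}$. We obtain, for a.e. $t<t_1$,
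\begin{equation}\label{Eq:Moving}
u(\nu t,t)-u(0,0)\leq\nu\int_0^t(p+\partial_\tau u)(\nu t',t')dt'.
\end{equation}

Let $\mathfrak m=\iint f_0$ and $\mathscr G(t):=\int_\T\mathcal G_{\nu t}(f(t))dx+\W(t)$. By conservation of mass,
\[
\mathscr G(t)=u(\nu t,t)-(\kappa(\nu t)+\theta)\mathfrak m-\mathcal F_{\nu t}(g(\nu t))+\theta\iint f\log f+\left(\iint\frac{|v|^2}2f+\W(t)\right),
\]
and $\partial_\tau u-\frac{d\kappa}{d\tau}\mathfrak m=\iint Z(\tau,f)$. We add \eqref{Eq:Moving}, the energy inequality in \eqref{Eq:Energy} and $\theta$ times \eqref{Eq:Entropy}. Using Lemma \ref{Le:Deficit} and Proposition \ref{Pr:Production}, we find, for a.e. $t<t_1$,
\[
\mathscr G(t)\leq\mathscr G(0)+\nu\int_0^t\int_\T\Pi_{\nu t'}(f(t'))dx\,dt'\leq\mathscr G(0)+K\nu\int_0^t\mathscr G(t')dt'.
\]
As $\mathscr G$ is locally essentially bounded, the Gronwall lemma gives $\mathscr G(t)\leq e^{K\tau_0}\mathscr G(0)$. Finally $\min(\theta,1)\E\leq\mathscr G\leq K\E$ by Lemma \ref{Le:Deficit}, and \eqref{Eq:Main} is proved.
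\end{proof}

\subsection{Lower bounds for the two dissipations}
From now on $\tau\in\mathcal I$ is fixed and $g=g(\tau)$. We bound $I=I_\tau$ and $D$ from below by expressions that contain no derivative of $h$ and that are exact to first order at $h=g$. Introduce the functions
\[X(s):=\int_0^{\hat s}\frac{\Theta(\sigma)-\theta}{\Theta(\sigma)}d\sigma,\qquad Y(s):=\hat s\,\frac{\Theta(\hat s)-\theta}{\Theta(\hat s)^2},\qquad V(v,w):=\n\log g(v)-\n\log g(w),\]
with $Y(0)=0$, so that $0\leq X,Y\leq K\hat s$. With $a$ and $b$ evaluated at $v-w$, define the kernels
\[
k_1:=2\,b\cdot w,\qquad k_2:=|w|_a^2,\qquad k_3:=-2\,b\cdot V-a:\big(\n^2\log g(v)+\n^2\log g(w)\big)-\frac12|V|_a^2.
\]
By \eqref{Eq:gBounds}, for $i=1,2,3$,
\begin{equation}\label{Eq:Kernels}
|k_i|\leq Km,\qquad m(v,w):=\left(\jv^2+\jw^2\right)\left(1+|v-w|^{-2}\right).
\end{equation}
Since $|k_1|\leq|w||v-w|^{-2}$ and $|k_2|\leq|w|^2|v-w|^{-1}$, we also have
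\begin{equation}\label{Eq:KernelsG}
\int\left(|k_1|+|k_2|\right)(v,w)g(w)dw\leq K,\qquad\int m(v,w)g(w)dw\leq K\jv^2.
\end{equation}
When $|v-w|\geq1$, we have $m\leq4\jv^2\jw^2$. When $|v-w|\leq1$, the weights $\jv$ and $\jw$ are comparable, and $|z|^{-2}$ is integrable on the unit ball of $\R^3$. Hence
\begin{equation}\label{Eq:Bilinear}
\iint m(v,w)|h_1(v)||h_2(w)|\leq K\Vert h_1\Vert_{L^1_2}\left(\Vert h_2\Vert_{L^1_2}+\Vert h_2\Vert_{L^\infty}\right).
\end{equation}
For $h\in\mathcal X$, let $F_h:=\min(h\otimes h,L^2)$, where $(h_1\otimes h_2)(v,w)=h_1(v)h_2(w)$. Distinguishing cases according to whether $h(v)$ and $h(w)$ exceed $L$, one checks that
\begin{equation}\label{Eq:Fh}
0\leq F_h-\hat h\otimes\hat h\leq(h-L)_+\otimes\hat h+\hat h\otimes(h-L)_+.
\end{equation}
By \eqref{Eq:Kernels}, \eqref{Eq:Bilinear} and \eqref{Eq:Fh}, the following integrals over $\R^6$ converge absolutely:
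\[J_1(h):=\iint\big(k_1X(h(v))-k_2Y(h(v))\big)h(w),\qquad J_2(h):=\iint k_3F_h.\]

\begin{lemma}\label{Le:Square}
Let $h\in\mathcal X$ with $D(h)<+\infty$. Then $I(h)\geq J_1(h)$ and $D(h)\geq J_2(h)$. If in addition $0<h<L$ a.e., then
\begin{equation}\label{Eq:Exact}
I(h)-J_1(h)=\int\frac{\Theta(h)-\theta}h\left|\n h+\frac h{\Theta(h)}v\right|^2_{A_h},\qquad
D(h)-J_2(h)=\frac12\iint h\otimes h\left|\n\log\frac hg(v)-\n\log\frac hg(w)\right|^2_a.
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Square}]
Let $\chi_n\in\mathscr C_c^\infty((0;+\infty))$ satisfy $0\leq\chi_n\uparrow1$. As $a(z)z=0$, the smooth, compactly supported matrix $\chi_n(|z|)a(z)$ has divergence $\chi_n(|z|)b(z)$. This cut-off will therefore produce no error term.

Fix $w$. Since $\sqrt h\in H^1_{\rm loc}$, we have $X(h)\in W^{1,1}_{\rm loc}$, and $\n X(h)=0$ a.e. outside $\{0<h<L\}$. Using $a(v-w)v=a(v-w)w$, we get, for a.e. $v$,
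\[
\mathbf 1_{\{0<h<L\}}\frac{\Theta(h)-\theta}h\left(|\n h|^2_a-\left|\n h+\frac h{\Theta(h)}v\right|_a^2\right)\geq-2\,aw\cdot\n X(h)-|w|_a^2Y(h),
\]
with equality where $h<L$. Multiply by $\chi_n(|v-w|)$ and integrate in $v$. After an integration by parts, the right-hand side becomes $\int\chi_n(|v-w|)\big(k_1X(h)-k_2Y(h)\big)dv$. We move the second square to the right, multiply by $h(w)$, integrate in $w$ and let $n\to\infty$. The two squares converge monotonically, and the remaining term tends to $J_1(h)$ by dominated convergence. This proves the assertions about $I$.

The function $\sqrt{F_h}=\min(\sqrt{h\otimes h},L)$ belongs to $H^1_{\rm loc}(\R^6)$, and
\[
2\left|\tn\sqrt{h\otimes h}\right|_a^2\geq2\left|\tn\sqrt{F_h}\right|_a^2=2\left|\tn\sqrt{F_h}-\frac12\sqrt{F_h}\,V\right|_a^2+aV\cdot\tn F_h-\frac12F_h|V|_a^2,
\]
with equality if $h<L$ a.e. Multiply by $\chi=\chi_n(|v-w|)\chi_n(|v+w|)\in\mathscr C_c^\infty(\R^6)$, which satisfies $a\tn\chi=0$, and integrate. Since
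\[(\dv_v-\dv_w)(aV)=2\,b\cdot V+a:\big(\n^2\log g(v)+\n^2\log g(w)\big),\]
the last two terms contribute $\iint\chi k_3F_h$. Letting $n\to\infty$ as before proves the assertions about $D$.
\end{proof}

\subsection{Second-order expansion and proof of Proposition \ref{Pr:Production}}
We first record what the relative entropy controls.
\begin{lemma}\label{Le:Entropy}
Let $h\in\mathcal X$, $H=H(h|g)$, $\delta=|h-g|$ and $\hat\delta=\min(\delta,L)$. Then
\begin{equation}\label{Eq:CKP}
\Vert\delta\Vert_{L^1_2}\leq K\left(\sqrt H+H\right),\qquad\Vert(h-L)_+\Vert_{L^1_2}\leq KH.
\end{equation}
If $H\leq1$, then
\begin{equation}\label{Eq:Quadratic}
\int\delta\hat\delta+\iint m(v,w)\delta(v)\hat\delta(w)\leq KH.
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Entropy}]
We use the elementary inequalities
\begin{equation}\label{Eq:Elementary}
\eta(h|g)\geq(\sqrt h-\sqrt g)^2,\qquad\text{and}\qquad\eta(h|g)\geq\frac14h\log\frac hg\ \text{ if }h\geq2g.
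\end{equation}
Let $S=\{h>\min(L,2ge^{\mu|v|^2})\}$, $\delta_1=\delta\mathbf 1_{\R^3\setminus S}$ and $\delta_2=\delta\mathbf 1_S$. Recall that $2g\leq L$ and $g\leq Ke^{-2\mu|v|^2}$. On $S$ we thus have $h/g\geq\max(2,K^{-1}e^{\mu|v|^2})$, hence $\log(h/g)\geq K^{-1}\jv^2$ and $\jv^2\delta\leq K\eta(h|g)$. Outside $S$ we have $\delta\leq L$ and
\[\delta^2\leq2(h+g)(\sqrt h-\sqrt g)^2\leq6ge^{\mu|v|^2}\eta(h|g)\leq Ke^{-\mu|v|^2}\eta(h|g).\]
Therefore
\[\Vert\delta_2\Vert_{L^1_2}\leq KH,\qquad\int e^{\mu|v|^2}\delta_1^2\leq KH,\qquad\Vert\delta_1\Vert_{L^1_2}\leq K\sqrt H,\]
the last bound coming from the Cauchy--Schwarz inequality. As $(h-L)_+\leq\delta_2$, this gives \eqref{Eq:CKP}.

Assume $H\leq1$. The first term in \eqref{Eq:Quadratic} is handled by $\delta\hat\delta\leq\delta_1^2+L\delta_2$. For the second, write
\[\delta\otimes\hat\delta\leq\delta_1\otimes\delta_1+\delta_2\otimes\hat\delta+\delta_1\otimes\delta_2.\]
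The functions $\hat\delta$ and $\delta_1$ have norm at most $K$ in $L^1_2\cap L^\infty$. By \eqref{Eq:Bilinear} and the symmetry of $m$, the last two products contribute at most $KH$. The first contributes at most $K\Vert\delta_1\Vert_{L^1_2}^2$ on $\{|v-w|\geq1\}$, and at most $K\Vert\jv\delta_1\Vert_{L^2}^2$ on $\{|v-w|\leq1\}$ by the Young convolution inequality. Both quantities are bounded by $KH$.
\end{proof}

\begin{lemma}\label{Le:Expansion}
Let $\mathcal R(h)$ be any of the functionals $\int Z(h)$, $\int hP(h)$, $J_1(h)$, $J_2(h)$. There is a measurable function $\ell$ with $|\ell|\leq K\jv^2$ such that, for all $h\in\mathcal X$ with $H(h|g)\leq1$,
\begin{equation}\label{Eq:Expansion}
\left|\mathcal R(h)-\mathcal R(g)-\int\ell\,(h-g)\right|\leq KH(h|g).
\end{equation}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Expansion}]
Let $N\in\{Z,P,X,Y\}$. By \eqref{Eq:Theta}, $N$ is $K$-Lipschitz, $N(0)=0$, and $|N''(s)|\leq K/s$ on $(0;L)$. We claim that
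\begin{equation}\label{Eq:Remainder}
r_N:=N(h)-N(g)-N'(g)(h-g)\quad\text{satisfies}\quad|r_N|\leq K\eta(h|g).
\end{equation}
Where $h\leq L$, this is the Taylor formula. Where $h>L\geq2g$, it follows from $|r_N|\leq Kh$ and \eqref{Eq:Elementary}. The functions $P$, $X$, $Y$ are constant on $[L;+\infty)$, so they also satisfy $|N(h)-N(g)|\leq K\hat\delta$. We now examine the four functionals.
\begin{enumerate}
\item For $\int Z(h)$, we take $\ell=Z'(g)$ and use \eqref{Eq:Remainder}.
\item For $\int hP(h)$, we take $\ell=P(g)+gP'(g)$. The error is $\int gr_P+\int(h-g)(P(h)-P(g))$, which is controlled by \eqref{Eq:Remainder} and \eqref{Eq:Quadratic}.
\item For $J_1$, let $(k,N)$ be $(k_1,X)$ or $(k_2,Y)$. We integrate $k$ against the identity
\[
N(h)\otimes h-N(g)\otimes g=\Big[N(g)\otimes(h-g)+\big(N'(g)(h-g)\big)\otimes g\Big]+r_N\otimes g+\big(N(h)-N(g)\big)\otimes(h-g).
\]
The bracket gives a linear term, with $|\ell|\leq K\jv^2$ by \eqref{Eq:KernelsG} and $|N(g)|\leq Kg$. The next term is controlled by \eqref{Eq:Remainder} and the first bound in \eqref{Eq:KernelsG}. The last one is controlled by \eqref{Eq:Quadratic}.
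\item For $J_2$, replacing $F_h$ with $\hat h\otimes\hat h$ costs at most $KH(h|g)$, by \eqref{Eq:Fh}, \eqref{Eq:Bilinear} and \eqref{Eq:CKP}. Next,
\[\hat h\otimes\hat h-g\otimes g=(\hat h-g)\otimes g+g\otimes(\hat h-g)+(\hat h-g)\otimes(\hat h-g).\]
As $|\hat h-g|\leq\hat\delta\leq\delta$, the last term is controlled by \eqref{Eq:Quadratic}. In the first two we write $\hat h-g=(h-g)-(h-L)_+$. By \eqref{Eq:KernelsG} and \eqref{Eq:CKP}, they give a linear term with $|\ell|\leq K\jv^2$ and an error of at most $KH(h|g)$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pr:Production}]
Let $H=H(h|g)$. If $H\geq1$, we discard the two dissipations. Since $P\leq K$ and $|Z|\leq Ks$, \eqref{Eq:CKP} gives
\[\Pi_\tau(h)\leq K\int(h+g)\leq K\left(1+\sqrt H+H\right)\leq KH.\]

Assume now that $H\leq1$. By Lemma \ref{Le:Square},
\[\Pi_\tau(h)\leq\mathcal R(h):=\int hP(h)-J_1(h)-\theta J_2(h)+\int\big(Z(h)-Z(g)\big).\]
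By Lemma \ref{Le:Expansion}, this functional satisfies \eqref{Eq:Expansion} for some $\ell$ that does not depend on $h$. It is thus enough to show that $\mathcal R(g)=0$ and $\ell=0$.

To identify these quantities, we take $h_\e=g+\e\varphi$ with $\varphi\in\mathscr C_c^\infty(\R^3)$ and $|\e|$ so small that $0<h_\e<L$. The implicit constants below may depend on $\varphi$. By the second identity in \eqref{Eq:Identities}, the vector fields $\n h_\e+h_\e v/\Theta(h_\e)$ and $\n\log(h_\e/g)$ are uniformly $O(\e)$ and vanish outside the support of $\varphi$. Hence \eqref{Eq:Exact} gives
\[\mathcal R(h_\e)=\Pi_\tau(h_\e)+O(\e^2).\]
The function $h_\e$ is smooth and coincides with $g$ outside a compact set. In view of \eqref{Eq:gBounds}, we may use \eqref{Eq:Q}, together with $\int Q(h_\e)\log h_\e=-D(h_\e)$ and $\int Q(h_\e)=\int|v|^2Q(h_\e)=0$. With \eqref{Eq:Phi} and $\Xi(g)=|v|^2/2$, this yields
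\[
\int h_\e P(h_\e)-I(h_\e)-\theta D(h_\e)=\int Q(h_\e)\big(\Phi'(h_\e)+\theta\log h_\e\big)=\int Q(h_\e)\big(\Xi(g)-\Xi(h_\e)\big).
\]
The last integrand is compactly supported. Since $Z'(g)=-(\partial_\tau\Xi)(g)$, we obtain
\[\Pi_\tau(h_\e)=-\e\int\Big(\Xi'(g)Q(g)+(\partial_\tau\Xi)(g)\Big)\varphi+O(\e^2)=O(\e^2),\]
by the third identity in \eqref{Eq:Identities}. As $H(h_\e|g)=O(\e^2)$, \eqref{Eq:Expansion} now reads $\mathcal R(g)+\e\int\ell\varphi=O(\e^2)$. Thus $\mathcal R(g)=0$ and $\int\ell\varphi=0$ for every $\varphi$, so that $\ell=0$ a.e.
\end{proof}

\section{Proof of further results}
\subsection{Proof of Corollary \ref{Co:L1}}
We apply \eqref{Eq:CKP} to $h=f(t,x,\cdot)$ and integrate in $x$. As $dx$ is a probability measure, the Jensen inequality gives
\[\iint\jv^2|f(t)-g(\nu t)|\leq K\left(\sqrt{\E(t)}+\E(t)\right),\]
and \eqref{Eq:L1} follows from Theorem \ref{Th:Main}. If $f_0=g_0$ and $\W(0)=0$, then $\E(0)=0$. Since $\tau_0$ is arbitrary, $\E(t)=0$ for a.e. $t<t_*$.\qed

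\subsection{Proof of Theorem \ref{Th:Global}}
We show that, by the time $\tau_0/\nu$, the solution $f$ has dissipated almost as much entropy as $g$. If $\tau_0$ is large, this confines $f$ near the Maxwellian at all later times.

Let $M$ be the Maxwellian of (H2) and let $T$ be its temperature, so that $\log M+|v|^2/(2T)$ is constant. The proof of \eqref{Eq:CKP} only uses a Gaussian upper bound on $g$. Hence, for a constant $K_M$ that depends only on $M$,
\begin{equation}\label{Eq:CKPM}
\Vert h-M\Vert_{L^1_2}\leq K_M\left(\sqrt{H(h|M)}+H(h|M)\right),\qquad h\in\mathcal X.
\end{equation}
Choose $\sigma>0$ such that $2K_M(\sqrt\sigma+\sigma)+T\sigma\leq\e$. By (H2), we may then choose $\tau_0$ such that $H(g(\tau_0)|M)\leq\sigma/2$. We use the notation of Section \ref{Se:Main} for this $\tau_0$, so that the constants $K$ depend only on $g_0$ and $\e$. We assume that $\E(0)\leq\e_0\leq1$.

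\begin{enumerate}
\item\underline{Times $t\leq\tau_0/\nu$:} by Theorem \ref{Th:Main} and Corollary \ref{Co:L1}, the quantity to be estimated is at most $K\sqrt{\e_0}$, which is less than $\e$ if $\e_0$ is small.

\item\underline{A lower bound on the dissipation:} for $\tau\leq\tau_0$ and $h\in\mathcal X$, we claim that
\begin{equation}\label{Eq:DLower}
D(h)\geq D(g(\tau))-K\sqrt{H(h|g(\tau))}.
\end{equation}
We may assume that $D(h)<+\infty$. By \eqref{Eq:Exact}, $D(g)=J_2(g)\leq K$, which settles the case $H(h|g)\geq1$. If $H(h|g)\leq1$, Lemmas \ref{Le:Square} and \ref{Le:Expansion} give
\[D(h)\geq J_2(h)\geq D(g)-K\Vert h-g\Vert_{L^1_2}-KH(h|g),\]
and \eqref{Eq:DLower} follows from \eqref{Eq:CKP}.

\item\underline{Times $t>\tau_0/\nu$:} assume that $t_*>\tau_0/\nu$ and set
\[\E_M(t):=\int_\T H(f(t)|M)dx+\frac{\W(t)}T.\]
By \eqref{Eq:Energy}--\eqref{Eq:Entropy}, for a.e. $t\in(\tau_0/\nu;t_*)$,
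\[\E_M(t)\leq\E_M(0)-\nu\int_0^{\tau_0/\nu}\int_\T D(f).\]
The identity $H(h|M)=H(g_0|M)+H(h|g_0)+\int(h-g_0)\log(g_0/M)$, the bound $|\log(g_0/M)|\leq K\jv^2$ and \eqref{Eq:CKP} give
\[\E_M(0)\leq H(g_0|M)+K\sqrt{\e_0}.\]
From \eqref{Eq:DLower}, the Jensen inequality, Theorem \ref{Th:Main} and the entropy identity for \eqref{Eq:Hom}, we get
\[
\nu\int_0^{\tau_0/\nu}\int_\T D(f)\geq\int_0^{\tau_0}D(g(\tau))d\tau-K\sqrt{\e_0}=H(g_0|M)-H(g(\tau_0)|M)-K\sqrt{\e_0}.
\]
Thus $\E_M(t)\leq\sigma/2+K\sqrt{\e_0}\leq\sigma$ if $\e_0$ is small. Also $H(g(\nu t)|M)\leq\sigma$, because $H(g(\tau)|M)$ is non-increasing in $\tau$. Applying \eqref{Eq:CKPM} to $f(t,x,\cdot)$ and to $g(\nu t)$, we conclude that
\[\iint\jv^2|f(t)-g(\nu t)|+\W(t)\leq2K_M(\sqrt\sigma+\sigma)+T\sigma\leq\e.\]
\end{enumerate}
All the conditions imposed on $\e_0$ involve only $g_0$ and $\e$.\qed

\end{document}
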